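\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Equivariant singularities without the almost-calibrated condition]{Singularities of Equivariant Lagrangian Mean Curvature Flow without the Almost-Calibrated Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the singularities at the origin of $O(n)$-equivariant Lagrangian mean curvature flow in $\C^n$, with no assumption on the Lagrangian angle, the Maslov class or embeddedness. The Type I blowup is unique. It is either a compact self-shrinker, or a sum of pairs of planes, each resolved by a Lawlor neck, and at most two further planes. Every Type II blowup is a Lawlor neck or a grim reaper times $\R^{n-1}$. We show that all such cones with at least one neck occur, and determine exactly which occur for embedded flows. In particular, Wood's description of almost-calibrated singularities holds for all embedded cylinders when $n=2$. It fails for them when $n\geq3$, where up to $n-1$ necks can pinch at once and planes of multiplicity two appear.
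\end{abstract}

\maketitle

\section{Introduction}

Finite-time singularities are the main obstacle in the programme of Thomas--Yau \cite{TY} and Joyce \cite{Joy} for finding special Lagrangians by mean curvature flow. The $O(n)$-equivariant flows in $\C^n$, which reduce to flows of plane curves, are a basic testing ground. A.~Wood \cite{Woo} studied those that are connected, almost-calibrated and asymptotically planar. He proved that a singularity can form only at the origin, that its Type I blowup is a unique special Lagrangian pair of transverse planes, and that its Type II blowup is a Lawlor neck. This was extended to cohomogeneity-one flows in $\C^n$ by J.~Madnick and Wood \cite{MW}, and recently to general Calabi--Yau manifolds by B.~Lambert and Wood \cite{LW}. M.~Stolarski and W-B.~Su \cite{SS} have constructed such neck pinches with precise rates.

These classifications all assume that the flow is almost-calibrated. This excludes every compact Lagrangian in $\C^n$, as well as the equivariant flows used in A.~Neves' construction of singularities \cite{Nev13}. Outside that class, blowups have been identified for special initial curves: for certain tori in \cite{GSSZ,Nev10} and for certain spheres in \cite{SHS,Via}. See \cite{Lot} for a survey.

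Here we remove the hypothesis altogether. By an \textbf{equivariant flow} we mean a connected, properly immersed, $O(n)$-equivariant mean curvature flow $L_t$ in $\C^n$, with $n\geq2$ and $t\in[-1,0)$, which is compact or has planar asymptotics (see Section \ref{sec-sub}). A \textbf{pole} is a point of $L$ mapped to the origin $O$. There are at most two poles. For $\alpha,\beta\in\R/\pi\Z$ we write
\[
P_\beta:=e^{i\beta}\R^n,\qquad C_\alpha:=P_{\alpha-\frac{\pi}{2n}}+P_{\alpha+\frac{\pi}{2n}},\qquad D_\alpha:=\left[\alpha-\tfrac{\pi}{2n},\,\alpha+\tfrac{\pi}{2n}\right],
\]
where sums of planes are sums of measures. The pair $C_\alpha$ is the asymptotic cone of the \textbf{Lawlor neck} $\Sigma_\alpha$, whose profile curve is $r^n\cos n(\phi-\alpha)=1$, $\phi\in\operatorname{int}D_\alpha$, in polar coordinates. Our first result describes the Type I blowup.

\begin{theorem}\label{thm-1}
Let $L_t$ be an equivariant flow with a singularity at $(O,0)$. Then the Type I blowup there is independent of the rescaling sequence, and one of the following holds.
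\begin{itemize}
\item[(a)] $L$ is compact without poles, and $L_t/\sqrt{-t}$ converges smoothly to a compact self-shrinker, possibly multiply covered.
\item[(b)] The blowup is a static cone
\begin{equation}\label{eq-cone}
\sum_{j=1}^N C_{\alpha_j}+\sum_{i=1}^{e}P_{\beta_i},
\end{equation}
where $e$ is the number of poles. For each $j$ the function $|x|$ has a local minimum $m_j(t)=o(\sqrt{-t})$ on $L_t$, and $m_j(t)^{-1}L_t$, based at this minimum, converges smoothly to $\Sigma_{\alpha_j}$ as $t\to0$. Moreover $N\geq1$, unless $L$ is a sphere contracting to $O$ and $P_{\beta_1}=P_{\beta_2}$.
\end{itemize}
\end{theorem}

The shrinkers in (a) were found by H.~Anciaux \cite{Anc}, and the last case of (b) occurs for the Whitney sphere \cite{SHS,Via}. In their almost-calibrated setting, Lambert and Wood \cite{LW} obtain a unique blowup of the same shape as \eqref{eq-cone}, and the same convergence of the necks. Without symmetry, Lawlor necks have been found in zero-Maslov flows whose blowup is assumed to be a transverse pair of multiplicity-one planes \cite{LSS,LS,CQZ}.

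A.~Savas-Halilaj and K.~Smoczyk \cite{SHS} showed that the Type II blowup of the Whitney sphere is a grim reaper times $\R^{n-1}$. There is no third model, either at the origin or elsewhere.

\begin{theorem}\label{thm-2}
Up to a rigid motion and a dilation, every Type II blowup of an equivariant flow is either one of the Lawlor necks $\Sigma_{\alpha_j}$ of Theorem \ref{thm-1}, or the product of a grim reaper with $\R^{n-1}$.
\end{theorem}

Almost-calibrated equivariant flows are embedded, so it is natural to ask whether embeddedness alone implies Wood's conclusions. We call the cone \eqref{eq-cone} \textbf{admissible} if $N\geq1$, $e\leq1$, and
\begin{itemize}
\item the arcs $D_{\alpha_1},\ldots,D_{\alpha_N}$ have disjoint interiors and do not cover $\R/\pi\Z$;
\item when $e=1$, the angle $\beta_1$ is not an interior point of their union.
\end{itemize}
An admissible cone has $N\leq n-1$, and each of its planes has multiplicity at most two.

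\begin{theorem}\label{thm-3}
Let $L_t$ be an embedded equivariant flow which is singular at time $0$. Then either it is generated by a closed curve contracting to a point other than the origin, with Type I blowup the round cylinder $S^1\times\R^{n-1}$, or the origin is the only singular point.

In the second case, the shrinker in Theorem \ref{thm-1}(a) is embedded, and the cone in Theorem \ref{thm-1}(b) is admissible. If the planes of this cone are distinct, then every Type II blowup is a Lawlor neck.
\end{theorem}

There are no further restrictions on the cone.

\begin{theorem}\label{thm-4}
Every cone \eqref{eq-cone} with $N\geq1$ and $e\leq2$ is the Type I blowup of a singularity of a zero-Maslov equivariant flow. Here $L$ is $\R\times S^{n-1}$, $\R^n$ or $S^n$ for $e=0,1,2$ respectively. If the cone is admissible, the flow may be chosen to be embedded.
\end{theorem}

The answer to the question above therefore depends on the dimension.

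\begin{corollary}
For an embedded equivariant flow of cylinders in $\C^2$, any singularity is at the origin, its Type I blowup is a single pair $C_\alpha$, and every Type II blowup is the Lawlor neck $\Sigma_\alpha$. For every $n\geq3$, there is an embedded zero-Maslov equivariant flow of cylinders $\R\times S^{n-1}$ whose Type I blowup is $P_{-\pi/n}+2P_0+P_{\pi/n}$.
\end{corollary}

One question is left untreated. A non-embedded profile curve can also become singular away from the origin, as in curve shortening flow. Theorem \ref{thm-2} covers these singularities, but we do not prove uniqueness of their Type I blowups.

In place of the almost-calibrated condition we use Sturmian theory, which cuts the profile curve into finitely many radial graphs, and we study the areas between these graphs. Section \ref{sec-prelim} collects the results that we quote, and Section \ref{sec-sub} describes equivariant submanifolds. The theorems are proved in Section \ref{sec-flow}.

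\section{Preliminaries}\label{sec-prelim}

\subsection{Blowups of Mean Curvature Flow}\label{sec-blowups}

Let $L_t$ be a properly immersed $n$-dimensional mean curvature flow with bounded area ratios, and let
\[\Phi_{(x_0,t_0)}(x,t):=(4\pi(t_0-t))^{-n/2}e^{-|x-x_0|^2/4(t_0-t)}.\]
Huisken's monotonicity formula \cite{Hui90} states that, for a function $f$ which is bounded together with its derivatives up to second order,
\[
\frac{d}{dt}\int_{L_t}f\,\Phi_{(x_0,t_0)}=\int_{L_t}\Big(f_t-\Delta f-f\Big|\vec H+\frac{(x-x_0)^\perp}{2(t_0-t)}\Big|^2\Big)\Phi_{(x_0,t_0)}.
\]
In particular, if $f\geq0$ is a subsolution of the heat equation and $p\in L$ has position $x_0$ at time $t_0$, then
\begin{equation}\label{eq-mvi}
f(p,t_0)\leq\int_{L_t}f\,\Phi_{(x_0,t_0)}\qquad\text{for }t<t_0.
\end{equation}

The \textbf{Type I rescalings} at $(x_0,0)$ are $L^i_t:=\lambda_i(L_{\lambda_i^{-2}t}-x_0)$, where $\lambda_i\to\infty$. A subsequence converges as Radon measures, for every $t<0$, to a self-similarly shrinking limit, called a \textbf{Type I blowup} \cite{Ilm}. We may also assume that for almost every $t<0$,
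\[\int_{L^i_t\cap B_R}\Big|\vec H-\frac{x^\perp}{2t}\Big|^2\longrightarrow0\qquad\text{for all }R.\]
We call these $t$ \textbf{good times}.

\begin{theorem}[White \cite{Whi}]\label{thm-white}
Suppose that a smooth flow is properly immersed in a neighbourhood of $x_0$ for $t<0$, and has Gaussian density at most $1$ at $(x_0,0)$. Then its curvature is bounded near $(x_0,0)$.
\end{theorem}

For Type II blowups we follow \cite{Woo}. Choose $(p_i,t_i)$ with $A_i:=|A|(p_i,t_i)=\max_{L_{t_i}}|A|$ and $A_i^2|t_i|\to\infty$, and let $x_i$ be the position of $p_i$. A \textbf{Type II blowup} is a smooth limit of the immersions $A_i(L_{t_i+A_i^{-2}\tau}-x_i)$, based at $p_i$, which is complete, connected, defined for all $\tau\in\R$, and satisfies $|A|\leq1$.

\subsection{Evolving Curves}

\begin{theorem}[Sturmian Theorem, Angenent \cite{Ang88,Ang91}]\label{thm-sturm}\
\begin{itemize}
\item[(i)] Let $f\not\equiv0$ be a smooth solution of $f_t=af_{xx}+bf_x+cf$ on $I\times[t_1,t_2]$, with smooth coefficients and $a>0$. Suppose that $I$ is a circle, or a compact interval at whose ends $f$ never vanishes. Then for $t>t_1$ the number of zeros of $f(\cdot,t)$ is finite and non-increasing, and it drops across any time at which there is a multiple zero.
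\item[(ii)] Two closed immersed solutions of the flow \eqref{eq-flow} below in $\C\setminus\{0\}$ which meet transversally at some time are tangent at only finitely many later times.
\end{itemize}
\end{theorem}

\begin{theorem}[Huisken \cite{Hui98}]\label{thm-chord}
Let $d$ and $\ell$ be the extrinsic and intrinsic distances between two points of an embedded plane curve moving by curve shortening flow. On an arc, $\p_t(d/\ell)\geq0$ at any interior local minimum of $d/\ell$. On a closed curve of length $\Lambda$, the same holds at a minimum if $\ell$ is replaced by $\frac\Lambda\pi\sin\frac{\pi\ell}{\Lambda}$.
\end{theorem}

\begin{theorem}[Hamilton \cite{Ham}, see also \cite{Alt}]\label{thm-ham}
A complete eternal curve shortening flow whose curvature is positive and attains its space-time maximum is a grim reaper.
\end{theorem}

\section{$O(n)$-Equivariant Submanifolds in $\C^n$}\label{sec-sub}

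A connected \textbf{$O(n)$-equivariant submanifold} $L$ is given by $(x,\xi)\mapsto\gamma(x)\xi$, where $\xi\in S^{n-1}\subset\R^n$ and $\gamma$ is an immersed curve in $\C$. The domain of $\gamma$ is a line, a half-line, a compact interval or a circle. Only in the last case do we call $\gamma$ \textbf{closed}. The curve vanishes exactly at the endpoints of its domain, where it extends to a smooth odd immersion. These endpoints are the poles.

The \textbf{profile curve} is $l=\gamma\cup(-\gamma)$, and $L$ is embedded exactly when $l$ is. If $\gamma$ is closed and a shift by half a period takes $\gamma$ to $-\gamma$, we also allow $L$ to be the quotient $(S^1\times S^{n-1})/\Z_2$. Then $l=\gamma$, and antipodal parts of $\gamma$ are counted once in $L$.

A flow has \textbf{planar asymptotics} if, outside a fixed ball, $\gamma_t$ consists of graphs over fixed rays, and the graph functions and all their derivatives are bounded and tend to zero at infinity, uniformly in $t$. Equivariant flows then have uniformly bounded area ratios.

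Let $s$ be arclength, and write $\gamma=re^{i\phi}$ and $\gamma_s=e^{i(\phi+\psi)}$, so that $r_s=\cos\psi$ and $r\phi_s=\sin\psi$. Let $\kappa$ be the curvature of $\gamma$. The Lagrangian angle $\theta$, the mean curvature $\vec H=Vi\gamma_s$ and the second fundamental form are given by (see \cite{Woo})
\begin{equation}\label{eq-basic}
\theta=n\phi+\psi,\qquad V=\theta_s=\kappa+(n-1)\frac{\sin\psi}{r},\qquad |A|^2=\kappa^2+3(n-1)\frac{\sin^2\psi}{r^2}.
\end{equation}
On invariant functions, $\Delta f=f_{ss}+(n-1)r^{-1}r_sf_s$. If $\gamma$ is not closed, then $\theta$ is single-valued on $L$. We will also use the curve $w:=\gamma^n$, which satisfies
\begin{equation}\label{eq-w}
w_s=nr^{n-1}e^{i\theta}.
\end{equation}
Thus Lawlor necks correspond to straight lines in the $w$-plane that miss the origin.

\subsection{$O(n)$-Equivariant Self-Shrinkers}

We call a solution of $V=\frac r2\sin\psi$ in $\C\setminus\{0\}$ a \textbf{shrinking curve}.

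\begin{lemma}[Anciaux \cite{Anc}]\label{lem-shrinker}
A maximal shrinking curve is either a ray from the origin, or a complete curve in a compact annulus with $\sin\psi\neq0$. In the second case it is determined up to rotation by its minimal radius, and only countably many values of this radius give closed curves.
\end{lemma}

\begin{proof}
The quantity $E=r^ne^{-r^2/4}\sin\psi$ is constant, and $E=0$ gives the rays. If $E\neq0$, the curve is the circle $r^2=2n$, or $r$ is a periodic function of $\phi$. The period is an analytic function of $|E|$. It is not constant, since by \cite{Anc} its limits at the two ends of the range of $|E|$ are $\pi/n$ and $2\pi/\sqrt{2n}$. Hence it lies in $\pi\mathbb{Q}$ for only countably many $E$.
\end{proof}

\section{$O(n)$-Equivariant Mean Curvature Flow in $\C^n$}\label{sec-flow}

Throughout this section $L_t$ is an equivariant flow. We do not assume that time $0$ is singular unless we say so. If $\gamma_t$ is a circle centred at the origin then Theorems \ref{thm-1}--\ref{thm-3} are clear, so we exclude this case.

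\subsection{Evolution Equations}

The curve moves by
\begin{equation}\label{eq-flow}
\p_t\gamma=Vi\gamma_s=\vec\kappa-(n-1)\frac{\gamma^\perp}{|\gamma|^2}.
\end{equation}
Thus $r_t=-V\sin\psi$ and $r\phi_t=V\cos\psi$. Together with \eqref{eq-basic} this gives
\begin{equation}\label{eq-heat}
\theta_t=\Delta\theta,\qquad(\p_t-\Delta)(r^2+2nt)=0,\qquad\phi_t=\phi_{ss}+(n+1)\frac{r_s}{r}\phi_s.
\end{equation}
Differentiating the second equation, and using $[\p_t,\p_s]=\kappa V\p_s$, we find that $\omega:=rr_s=r\cos\psi$ satisfies
\begin{equation}\label{eq-omega}
\omega_t=\omega_{ss}+\frac{2(n-1)\cos\psi}{r}\,\omega_s+\Big(\kappa V-\frac{2(n-1)\cos^2\psi}{r^2}\Big)\omega.
\end{equation}
For a graph $\phi(r,t)$ and for a graph $r(\phi,t)$, the flow takes the respective forms
\begin{align}
r\phi_t&=\theta_r,&\theta&=n\phi+\arctan(r\phi_r)+\mathrm{const},\label{eq-radial}\\
rr_t&=-\theta_\phi,&\theta&=n\phi+\tfrac\pi2-\arctan(r_\phi/r).\label{eq-polar}
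\end{align}

\subsection{Decomposition into Sheets}

On a compact time interval, $\omega$ has no zeros in a punctured neighbourhood of the poles, or far out on the ends. By Theorem \ref{thm-sturm}, for $t$ close to $0$ the function $r$ has a fixed finite number of critical points away from the poles. They are nondegenerate and move smoothly. We consider only such times from now on.

We call the local minima \textbf{waists} and the local maxima \textbf{tips}. By \eqref{eq-heat},
\begin{equation}\label{eq-mono}
r^2+2nt\ \text{ increases along a waist and decreases along a tip.}
\end{equation}
So their radii have limits as $t\to0$. A waist or tip \textbf{collapses} if the limit is zero. A collapsing waist is called a \textbf{neck}. By \eqref{eq-mono}, $r^2<-2nt$ at a neck and $r^2>-2nt$ at every tip.

The waists and tips cut $\gamma_t$ into finitely many \textbf{sheets}. Each is a graph $\phi(r,t)$ over an interval $m(t)<r<M(t)$, where $m=0$ at a pole and $M=\infty$ at an end. A sheet is \textbf{inner} if it starts at a neck or a pole. Every inner sheet crosses the circle $r^2=-2nt$, and the other sheets stay away from the origin. A \textbf{strand} is the sheet at a pole, or the union of the two sheets at a neck.

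The following is a version of the Ecker--Huisken gradient estimate \cite{EH}.

\begin{lemma}\label{lem-grad}
There is $\veps_0=\veps_0(n)>0$ with the following property. Suppose that a sheet is defined for $|r-r_0|\leq h\leq r_0/2$ and $t\in[t_1,t_2)$, where $t_2-t_1\leq\veps_0h^2$, and that $|\cos\psi|\geq\delta>0$ there at time $t_1$. Then for $|r-r_0|\leq h/4$,
\[|\cos\psi|\geq c(n)\delta,\qquad|\p_s^j\kappa|\leq C(n,j,\delta)(t-t_1)^{-(j+1)/2}.\]
In particular, every sheet converges smoothly as $t\to0$ on compact subsets of $(m(0),M(0))$.
\end{lemma}

\begin{proof}
Scale so that $h=1$, and orient the sheet so that $\omega>0$. Put $\mathcal D:=\p_t-\p_s^2-2(n-1)r^{-1}\cos\psi\,\p_s$. Since $r\geq1$ and $\kappa V\geq-(n-1)^2/4r^2$, equation \eqref{eq-omega} gives $\mathcal D(e^{C(t-t_1)}\omega)\geq0$. Since $(\p_t-\p_s^2)r=-nr^{-1}\sin^2\psi$ is bounded, the function $\zeta:=1-(r-r_0)^2-C(t-t_1)$ satisfies $\mathcal D\zeta\leq0$ for large $C=C(n)$. The maximum principle gives $e^{C(t-t_1)}\omega\geq\frac12\delta r_0\zeta$. With $\veps_0=1/4C$, this bounds $\cos\psi$ below for $|r-r_0|\leq\frac12$. There \eqref{eq-radial} is a uniformly parabolic equation for $r_0\phi$, which has bounded gradient, and interior estimates give the rest.
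\end{proof}

\begin{lemma}\label{lem-area}
Let $\phi^-,\phi^+$ be two sheets meeting at a waist or a tip, and choose $\phi$ and $\theta$ continuously along their union. Then $\phi$ and $\theta$ have oscillation at most $C$ on this union, with $C$ independent of $t$.

Moreover, let $\chi(r)$ be smooth with compact support, and suppose that it vanishes near and beyond the radii of the other endpoints of the two sheets. Then
\begin{equation}\label{eq-area}
\frac{d}{dt}\int\chi\,(\phi^+-\phi^-)\,r\,dr=-\int\chi'\,(\theta^+-\theta^-)\,dr,
\end{equation}
where the integrals are over the radii at which both sheets are defined.
\end{lemma}

\begin{proof}
If $\gamma$ is not closed, $\theta$ is bounded by the maximum principle. If $\gamma$ is closed, choose $c$ with $f:=\sin(\theta-c)\not\equiv0$. This function is single-valued and satisfies
\begin{equation}\label{eq-sin}
f_t=\Delta f+V^2f.
\end{equation}
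Its number of zeros is therefore bounded, which bounds the oscillation of $\theta$ over one period. On a sheet $\psi$ oscillates by at most $\pi$, so the bound for $\phi$ follows.

Formula \eqref{eq-area} follows from \eqref{eq-radial} by integration by parts. There are no boundary terms, because $\phi^+=\phi^-$ and $\theta^+=\theta^-$ at the common endpoint.
\end{proof}

\subsection{The Type I Blowup}\label{sec-typei}

We assume in this subsection that there is an inner sheet, since otherwise the flow stays away from the origin. When $\gamma$ is closed, $\theta$ may be multivalued. To prevent the blowups from rotating in that case we use the reflection method of X-Y.~Chen and H.~Matano \cite{CM}.

\begin{lemma}\label{lem-reflect}
If $\gamma$ is closed, then the value of $\phi$ at each waist converges as $t\to0$.
\end{lemma}

\begin{proof}
Fix a time. The pairs $(x,y)$ with $r(x)=r(y)$, other than the finitely many pairs of critical points, form a $1$-manifold. The curve meets its reflection in the line $e^{ic}\R$ at the pairs with $r(x)=r(y)$ and $\phi(x)+\phi(y)\equiv2c$ modulo $2\pi$. The intersection is transverse at regular points of $\phi(x)+\phi(y)$ on the $1$-manifold. By Sard's theorem the two curves are transverse for almost every $c$.

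The reflected curve also solves \eqref{eq-flow}, and it is tangent to $\gamma_t$ whenever a waist lies on $e^{ic}\R$. By Theorem \ref{thm-sturm}(ii), for almost every $c$ the angle of the waist equals $c$ modulo $\pi$ at only finitely many times. A continuous function with this property converges.
\end{proof}

\begin{proposition}\label{prop-dichotomy}
One of the following holds.
\begin{itemize}
\item[(a)] $\gamma$ is closed, and $\gamma_t/\sqrt{-t}$ converges smoothly to a closed shrinking curve.
\item[(b)] Along any sequence of Type I rescalings at $(O,0)$, each inner sheet has $m\to0$ and $M\to\infty$ locally uniformly in $t<0$, and $\phi(r,t)-\phi(1,-1)\to0$ in $C^\infty_{loc}((0,\infty)\times(-\infty,0))$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a sequence of rescalings, and pass to a subsequence as in Section \ref{sec-blowups}. At a good time $t$, parametrise $\gamma^i_t$ by arclength, starting where a given inner sheet crosses $r^2=-2nt$. On compact annuli, $V-r\sin\psi/2|t|\to0$ in $L^2$. Hence the curves subconverge in $C^1_{loc}$ to $\sqrt{-t}$ times a maximal shrinking curve.

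Suppose that some such limit is not a ray. It then stays in a compact annulus, in which $\gamma^i_t$ has bounded length. So $\gamma$ is closed, and the whole of $\gamma^i_t$ subconverges in $C^1$ to a closed curve. The limit measure has compact support. By self-similarity this is so at all times, and no ray can occur at any good time. We may therefore assume $t<-1$. The curves $\gamma^i_t$ are graphs $r(\phi)$, which evolve by \eqref{eq-polar}. Comparison with slightly dilated copies of the shrinking solution gives uniform convergence up to time $-1$, and the maximum principle bounds $r_\phi$. By interior estimates, $\gamma^i_{-1}$ subconverges smoothly to a closed shrinking curve.

Suppose instead that all limits at all good times are rays. At good times each inner sheet then has $m\to0$, $M\to\infty$, and $\sin\psi\to0$ locally uniformly in $r$. Good times are dense, so by \eqref{eq-mono} the first two limits are locally uniform in $t$. Lemma \ref{lem-grad}, started at good times, gives local bounds on all derivatives of $\phi$. Any limit of $\phi-\phi(1,-1)$ has $\phi_r\equiv0$, and hence $\phi_t\equiv0$ by \eqref{eq-radial}. So the conclusion of (b) holds along the subsequence.

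Now let $\mu(t):=\min_{\gamma_t}r/\sqrt{-t}$. We have shown that each limit point of $\mu$ as $t\to0$ is zero or the minimal radius of a closed shrinking curve. The set of limit points is connected, and it is countable by Lemma \ref{lem-shrinker}. So $\mu$ converges. If the limit is zero, only the second alternative occurs, and (b) follows. Otherwise only the first occurs, and all limits are rotations of one curve, whose covering number is fixed by the winding number of $\gamma$. Lemma \ref{lem-reflect} fixes the rotation.
\end{proof}

We refer to (b) as the \textbf{conical case}, and assume it for the rest of this subsection. The next step shows that $\theta$ cannot jump across a neck. The use of the monotonicity formula in its second half follows \cite{Woo}.

\begin{proposition}\label{prop-angle}
For each strand there is a constant $\overline\theta$ such that, for every $R$, we have $\theta\to\overline\theta$ as $t\to0$ uniformly on the part of the strand with $r\leq R\sqrt{-t}$.
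\end{proposition}

\begin{proof}
\emph{Step 1: the two sheets at a neck have the same angle.} Consider any sequence of Type I rescalings. Orient the strand so that $\psi=\frac\pi2$ at the neck. Then $\psi\in(\frac\pi2,\frac{3\pi}2)$ on the incoming sheet $\phi^-$, and $\psi\in(-\frac\pi2,\frac\pi2)$ on the outgoing sheet $\phi^+$. By Proposition \ref{prop-dichotomy}, $\psi^-\to\pi$ and $\psi^+\to0$.

By Lemma \ref{lem-area} we may pass to a subsequence along which $\phi^+-\phi^-$ tends to a constant $\sigma$, independent of $r$ and $t$. Then $\theta^+-\theta^-\to n\sigma-\pi$. Apply \eqref{eq-area} with $\chi=1$ near $r=0$. The integral on the left tends to $\sigma\int\chi r\,dr$ at every time, while the right-hand side tends to $n\sigma-\pi$ locally uniformly. Hence $n\sigma=\pi$.

So for either kind of strand there are constants $c_i$ with $\theta-c_i\to0$ on its sheets, locally uniformly in $r>0$ and $t<0$.

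\emph{Step 2: the estimate extends to small $r$.} Fix $\veps,\delta>0$. Let $f:=(|\theta-c_i|-\veps)_+^3$ on the part of the strand with $r\leq\delta$, and $f:=0$ on the rest of $L$. For large $i$ this is a $C^2$ subsolution of the heat equation for $t\in[-3,-1]$. It is bounded independently of $i$ and $\delta$, by Lemma \ref{lem-area}. By \eqref{eq-mvi},
\[f(\cdot,-1)\leq C\,\mathcal H^n(L^i_{-3}\cap B_\delta)\leq C\delta^n.\]
Let $\theta_*(t)$ be the value of $\theta$ at the neck or pole. As $\veps$, $\delta$ and the sequence were arbitrary, $\theta-\theta_*(t)\to0$ uniformly on the part of the strand with $r\leq R\sqrt{-t}$.

\emph{Step 3: $\theta_*(t)$ converges.} If $\gamma$ is closed, this is Lemma \ref{lem-reflect}, since $\psi$ is constant along a waist. Otherwise $\theta$ is single-valued and bounded, and we argue as in \cite[Theorem A]{Nev07}. The integral $\int_{L_t}f(\theta)\Phi_{(O,0)}$ is monotone for convex $f\geq0$, and so it converges for every $f\in C^2(\R)$. By Step 2 it differs by $o(1)$ from $\sum_k\nu_kf(\theta_{*,k}(t))$. Here the sum is over the strands, and $\nu_k\in\{1,2\}$ is the number of sheets. Thus the measures $\sum_k\nu_k\delta_{\theta_{*,k}(t)}$ converge. All limit points of the continuous function $\theta_{*,k}$ lie in the finite support of the limit measure, so $\theta_{*,k}$ converges.
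\end{proof}

It follows that $\phi$ has a limit $\alpha$ at each neck and a limit $\beta$ at each pole. Consider a neck of radius $m$, and rotate so that $\alpha=0$ and $\overline\theta=\frac\pi2$. By \eqref{eq-w}, the curve $w$ passes through the point $m^n(1+o(1))$ and has unit tangent $i+o(1)$. Hence $\operatorname{Re}w=m^n+o(|w|)$. Undoing the rotation, we obtain
\begin{equation}\label{eq-shape}
\phi^\pm=\alpha\pm\tfrac1n\arccos\big((m/r)^n\big)+o(1),\qquad|\sin\psi|=(m/r)^n+o(1)
\end{equation}
as $t\to0$, uniformly for $r\leq R\sqrt{-t}$. At a pole, $w$ starts at $0$, and the same argument gives
\begin{equation}\label{eq-shapepole}
\phi=\beta+o(1),\qquad\sin\psi=o(1).
\end{equation}
Each inner sheet therefore has a \textbf{limit ray}, at angle $\alpha\pm\frac{\pi}{2n}$ or $\beta$.

\begin{proposition}\label{prop-neck}
Let $\sigma_t$ be the strand at a neck with radius $m(t)$ and limit angle $\alpha$. Then the flows $\tau\mapsto m(t)^{-1}\sigma_{t+m(t)^2\tau}$ converge locally smoothly to the static curve generating $\Sigma_\alpha$ as $t\to0$.
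\end{proposition}

\begin{proof}
Since $m(t)^2=o(|t|)$, Proposition \ref{prop-angle} and \eqref{eq-shape} apply on bounded space-time regions of the rescaled flows. Let $\tilde m(\tau)$ be the rescaled neck radius, so that $\tilde m(0)=1$. Use \eqref{eq-area} with $\chi\geq0$ equal to $1$ on $[0,2]$. The right-hand side is $o(1)$, and the integral on the left is
\[\frac2n\int_{\tilde m}^\infty\chi\,\arccos\big((\tilde m/r)^n\big)\,r\,dr+o(1).\]
The main term is non-increasing in $\tilde m$, and strictly decreasing for $\tilde m\leq2$. Hence $\tilde m\to1$ locally uniformly in $\tau$.

Taking $\alpha=0$, the curves $w$ are now graphs which converge locally in $C^1$ to the line $\operatorname{Re}w=1$. By \eqref{eq-w} they move with speed $n^2|w|^{2-2/n}$ times their curvature. Interior estimates give smooth convergence.
\end{proof}

\begin{lemma}\label{lem-tip}
The two sheets at a collapsing tip are inner and have the same limit ray.
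\end{lemma}

\begin{proof}
They are clearly inner. Let $\sigma$ be the limit of $\phi^+-\phi^-$ at radius $\sqrt{-t}$. Fix a nonzero $\chi\geq0$ supported in $(1,2)$ and $\veps<\frac1{2n}$, and set
\[I(t):=\int\chi(r/h)(\phi^+-\phi^-)\,r\,dr,\qquad t\in[-\veps h^2,0).\]
The inner endpoints have $r<h$ at these times, so Lemma \ref{lem-area} gives $|I'|\leq C$, independently of $h$ and $\veps$. Since the tip collapses, $I(t)=0$ for $t$ near $0$. Thus $|I(-\veps h^2)|\leq C\veps h^2$. But $h^{-2}I(-\veps h^2)\to\sigma\int\chi r\,dr$ as $h\to0$. Letting $\veps\to0$ gives $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Case (a) of Proposition \ref{prop-dichotomy} gives (a). In the conical case the inner sheets converge to their limit rays, and no mass concentrates at $O$ because the area ratios are bounded. This gives \eqref{eq-cone}, with one pair for each neck and one plane for each pole. Proposition \ref{prop-neck} gives the Lawlor necks.

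Suppose that $N=0$. If no tip collapses, then near $O$ the flow consists of properly embedded discs, one for each pole. Each has density $1$, so $(O,0)$ is regular by Theorem \ref{thm-white}, a contradiction. Hence some tip collapses. Its two sheets start at poles, so they make up all of $\gamma$, and $L$ is a sphere contracting to $O$. Lemma \ref{lem-tip} gives $P_{\beta_1}=P_{\beta_2}$.
\end{proof}

\begin{remark}
If $L_t$ is almost-calibrated, then $w$ is a uniformly Lipschitz graph by \eqref{eq-w}. Such a graph cannot contain two points with $|w|=o(|t|^{n/2})$ separated by a tip. So there is only one strand, and at a singularity $N=1$ and $e=0$. This recovers the Type I blowup of \cite{Woo}.
\end{remark}

\subsection{The Type II Blowup}

\begin{proof}[Proof of Theorem \ref{thm-2}]
After applying rotations in $O(n)$, we may assume that the base points are $x_i=z_ie_1$ with $z_i\in\gamma_{t_i}$. We pass to a subsequence and distinguish two cases.

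\emph{Case 1: $A_i|z_i|$ is bounded.} Then $|z_i|=o(\sqrt{-t_i})$, so we are in the conical case and may assume that the $z_i$ lie on one strand. At a pole, \eqref{eq-shapepole} would make the blowup a plane, which is impossible because $|A|=1$ at the base point. So the strand has a neck. By \eqref{eq-basic} at the neck, $A_i^{-1}\leq m(t_i)\leq|z_i|\leq CA_i^{-1}$. Proposition \ref{prop-neck} now identifies the blowup with $\Sigma_\alpha$.

\emph{Case 2: $A_i|z_i|\to\infty$.} The rescaled orbits become flat, and the last term of \eqref{eq-flow} tends to zero. The blowup is therefore $\Gamma_\tau\times\R^{n-1}$, where $\Gamma_\tau$ is a complete eternal curve shortening flow on which $|\kappa|$ attains its maximum $1$. Modulo $2\pi$, the angles $\theta$ subconverge smoothly to a function $\vartheta$ with $\vartheta_s=\kappa$ and $\vartheta_\tau=\vartheta_{ss}$. As in \cite{Alt}, it remains to exclude inflection points.

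Let $c$ differ modulo $\pi$ from the values of $\theta$ at infinity and from the limits of $\theta$ at the poles. This excludes finitely many values. Theorem \ref{thm-sturm} and \eqref{eq-sin} show that $\sin(\theta-c)$ has only simple zeros for $t$ near $0$. So $c$ is not a critical value of $\theta$ modulo $\pi$ at such times.

Suppose that $\kappa$ changes sign on some $\Gamma_\tau$. By Theorem \ref{thm-sturm} it has a simple zero at a nearby time. The corresponding critical value of $\vartheta$ moves with velocity $\kappa_s\neq0$, and so sweeps out an interval. By smooth convergence, every $c$ in a smaller interval is a critical value of $\theta$ modulo $2\pi$ at a sequence of times tending to $0$. This is a contradiction. By the strong maximum principle $\kappa$ never vanishes, and Theorem \ref{thm-ham} applies.
\end{proof}

Near the origin, Case 2 can arise only if a tip collapses.

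\begin{lemma}\label{lem-curv}
In the conical case, if no tip collapses, then $|x||A|$ is bounded near $(O,0)$.
\end{lemma}

\begin{proof}
Consider a point on an inner sheet, at a small radius $r_0$ and a time $t$ near $0$. If $r_0\leq8m(t)$, use Proposition \ref{prop-neck}. Otherwise put $t_1:=t-\veps r_0^2$, with $\veps=\veps(n)$ small. By \eqref{eq-mono} we have $m\leq r_0/4$ on $[t_1,t]$. Since no tip collapses, the sheet is defined for $|r-r_0|\leq r_0/2$ at these times. As $r_0\leq\veps^{-1/2}\sqrt{-t_1}$, the estimates \eqref{eq-shape} and \eqref{eq-shapepole} give $|\cos\psi|\geq\frac12$ there at time $t_1$. Lemma \ref{lem-grad} gives $|\kappa|\leq C/r_0$ at our point, and \eqref{eq-basic} completes the proof.
\end{proof}

\subsection{Embedded Flows}

We first locate the singularities.

\begin{proposition}\label{prop-away}
Suppose that $\gamma_t$ is embedded for all $t$, or that it is not closed and lifts, away from its poles, to an embedded curve in the universal cover of $\C\setminus\{0\}$. If there is a singular point other than $O$, then $\gamma$ is closed and contracts to a point $z_0\neq0$, and every Type I blowup at $z_0e_1$ is the round cylinder $S^1\times\R^{n-1}$.
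\end{proposition}

\begin{proof}
In the second case we work in the cover, with its flat metric. Let $z_0e_1$ be a singular point. Choose $0<r_1<|z_0|<r_2$ so that $r_1$ and $r_2$ are not limit radii of waists or tips. For $t$ near $0$, the part of $\gamma_t$ with $r_1\leq r\leq r_2$ is a closed curve or a fixed number of arcs, of bounded length. Let $\sigma_t$ be a component. We claim that $d/\ell\geq c>0$ on $\sigma_t$.

Near the two boundary circles, $\sigma_t$ consists of sheets. These converge smoothly by Lemma \ref{lem-grad}, and their limits are disjoint by the strong maximum principle. So if the minimum of $d/\ell$ is small, it is attained at two points which are close to each other and away from the boundary. Up to reparametrisation, the velocity of the curve is $\vec\kappa+W(\gamma)$, where $W(z)=-(n-1)z/|z|^2$ is Lipschitz on the annulus. The term $W$ changes the logarithms of $d$, of $\ell$ and, on a closed curve, of $\Lambda$ and $\frac\Lambda\pi\sin\frac{\pi\ell}\Lambda$ at a bounded rate. By Theorem \ref{thm-chord}, the logarithm of the minimal ratio decreases at a bounded rate whenever the ratio is small. This proves the claim.

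Near $z_0e_1$, the flow is a finite union of proper flows, each generated by the part of some $\sigma_t$ in a small disc about $\pm z_0$, or in a lift of such a disc. Consider the Type I rescalings of one of them at a good time. By the claim, the rescaled curves are uniformly bi-Lipschitz in arclength. So they either leave every compact set, or subconverge in $C^1_{loc}$, with multiplicity one, to a single properly embedded self-shrinker of curve shortening flow. By \cite{AL} this is a line or a circle.

If no circle occurs, all the pieces are regular by Theorem \ref{thm-white}. So a circle occurs, and then $\sigma_t=\gamma_t$ is closed and contracts to a point. The Gaussian density is that of the cylinder, so every rescaling sequence gives the circle.
\end{proof}

Now let $L_t$ be embedded, and assume the conical case. For fixed $R$ and $t$ near $0$, the curve $l_t$ meets the disc $B_t:=\{r<(R+1)\sqrt{-t}\}$ in disjoint arcs. These are the neck strands, their negatives, and the pole strand joined to its negative. The components of $B_t\setminus l_t$ vary continuously with $t$. The key fact is that none of them can disappear in the blowup.

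\begin{lemma}\label{lem-thin}
For a suitable $R=R(n)$, no component $\Omega_t$ of $B_t\setminus l_t$ has area $o(|t|)$.
\end{lemma}

\begin{proof}
We find a scale-invariant weighted area which would be non-decreasing on such a component. Let
\[\mathcal LX:=X''+\Big(\frac\rho2-\frac{n-1}\rho\Big)X'+X.\]

\emph{The weight.} The function $Y=\rho^ne^{-\rho^2/4}$ solves $\mathcal LY=0$, and $Y'(1)>0$. Let $Z$ solve $\mathcal LZ=\veps Z$ with $Z(1)=1$ and $Z'(1)=0$. For $\veps=0$ the Wronskian gives $(Z/Y)'=-c\rho^{-n-1}e^{\rho^2/4}$ with $c>0$, so $Z$ changes sign. The same is then true for some small $\veps>0$. Let $R>1$ be the first zero of $Z$. Define $X:=1$ on $[0,1]$, $X:=Z^{1+\veps}$ on $[1,R]$, and $X:=0$ beyond. Then $X$ is $C^1$, and $X'$ is absolutely continuous. On $(1,R)$ we have
\[\mathcal LX=\veps^2Z^{1+\veps}+\veps(1+\veps)Z^{\veps-1}(Z')^2.\]
Since $|Z''|\leq C(Z+|Z'|)$ there, it follows that almost everywhere
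\begin{equation}\label{eq-weight}
\mathcal LX\geq c\,(|X'|+|X''|),\qquad c>0.
\end{equation}

\emph{The weighted area.} Put $\rho=r/\sqrt{-t}$ and $\chi=|t|^{-1}X(\rho)$, and suppose that $\Omega_t$ has area $o(|t|)$. In the annulus $1\leq\rho\leq R$, the region $\Omega_t$ is a finite union of strips $\phi^-<\phi<\phi^+$, each bounded by two sheets with the same limit ray.

On each boundary arc let $\vartheta:=\theta-\overline\theta$, with $\overline\theta$ as in Proposition \ref{prop-angle}. This is continuous along the arc, including at a pole. On a sheet with limit angle $\overline\phi$ it equals $n(\phi-\overline\phi)+\arctan(r\phi_r)$. So across a strip of width $\delta=\phi^+-\phi^->0$,
\[\vartheta^+-\vartheta^-=n\delta+g\,r\delta_r,\]
where $g\to1$ and $rg_r\to0$ uniformly, by Proposition \ref{prop-dichotomy}. With the boundary orientation, the inward velocity of $\p\Omega_t$ is $\vartheta_s$. Note that $\chi_r=0$ for $\rho\leq1$. Integrating by parts twice, and summing over the strips,
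\begin{align*}
\frac{d}{dt}\int_{\Omega_t}\chi&=\int_{\Omega_t}\chi_t+\int_{\p\Omega_t}\vartheta\,d\chi
=\int_{\Omega_t}\chi_t-\sum\int(n\delta+g\,r\delta_r)\chi_r\,dr\\
&=\int_{\Omega_t}\chi_t+\sum\int\big((g\,r\chi_r)_r-n\chi_r\big)\delta\,dr\\
&=t^{-2}\int_{\Omega_t}\big(\mathcal LX+o(1)(|X'|+|X''|)\big).
\end{align*}
By \eqref{eq-weight}, the positive quantity $\int_{\Omega_t}\chi$ is non-decreasing for $t$ near $0$. But by assumption it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
The first statement is Proposition \ref{prop-away}. In case (a), the curves $\gamma_t$ and $-\gamma_t$ are simple, surround the origin and enclose equal areas. So they meet, and by embeddedness they coincide. Thus $r$ is a $\pi$-periodic function of $\phi$ for $t$ near $0$, and the limit is embedded.

Consider case (b). Embeddedness gives $e\leq1$, and so $N\geq1$. By \eqref{eq-shape}, each neck arc cuts off a region of $B_t$ which avoids the origin and, after rescaling, converges to a sector of angle $\pi/n$. We rule out four configurations.

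\emph{Partial overlap.} Suppose that two different sectors have overlapping interiors, or that the line $e^{i\beta_1}\R$ meets the interior of a sector. Then the endpoints of the two corresponding arcs interlace on $\p B_t$, so the arcs cross.

\emph{Equal sectors.} If two neck arcs have the same sector, the region between them has area $o(|t|)$. This contradicts Lemma \ref{lem-thin}.

\emph{Sectors covering the plane.} In this case the part of $B_t$ outside all the cut-off regions contains a neighbourhood of the origin and has area $o(|t|)$. This again contradicts Lemma \ref{lem-thin}.

\emph{A sector on each side of the pole.} Here exactly three inner sheets $\phi^-<\phi^0<\phi^+$ of $l$ have the limit ray at angle $\beta_1$, and $\phi^0$ starts at the pole. By Lemma \ref{lem-tip}, a collapsing tip can join one of them only to another of them. By embeddedness it cannot join $\phi^-$ to $\phi^+$. After a reflection, we may therefore assume that $\phi^-$ extends beyond a fixed radius $2r_0$, and that $\phi^0$ either does the same or is joined to $\phi^+$ by a collapsing tip.

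Consider $\delta:=\phi^0-\phi^->0$ at the radii $r\leq r_0$ where both are defined. At the inner endpoint, $\delta\to\frac\pi{2n}$ by \eqref{eq-shape} and \eqref{eq-shapepole}. If the outer endpoint is $r_0$, then $\delta$ is bounded below there by Lemma \ref{lem-grad} and the strong maximum principle. If it is the tip, then $\phi^0_r\to+\infty$ there, so the minimum of $\delta$ is attained elsewhere. At an interior minimum, $\delta_t\geq0$ by \eqref{eq-radial}. Hence $\delta$ has a positive lower bound, which is impossible for sheets with the same limit ray.

This proves admissibility. Finally, if the planes of the cone are distinct, then no tip collapses, by Lemma \ref{lem-tip}. The base points of a Type II blowup tend to $O$, so Lemma \ref{lem-curv} puts us in Case 1 of the proof of Theorem \ref{thm-2}.
\end{proof}

\subsection{Finite-Time Singularities with Prescribed Blowup}

We now prove Theorem \ref{thm-4}. The plan is to take a finite-dimensional family of star-shaped initial curves, and to require that the areas under the curve in certain sectors all vanish at time $0$. A degree argument finds such a curve. The family has just enough critical points for this to be possible, and that forces the necks into the prescribed positions.

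Represent the arcs $D_{\alpha_j}$ by intervals $D_j\subset\R$ with disjoint interiors. Represent $\beta_1$ by a number at most $\min\bigcup D_j$, and $\beta_2$ by a number at least $\max\bigcup D_j$. Choose a bounded interval $(a,b)$ containing all of these, with $b-a\notin\pi\Z$, such that $a=\beta_1-\eta_0$ if $e\geq1$ and $b=\beta_2+\eta_0$ if $e=2$. Here $0<\eta_0\leq\frac\pi{4n}$. If the cone is admissible then, after a reflection if necessary, we can arrange that $b-a<\pi$.

The \textbf{tiles} $J_1,\ldots,J_d$, where $d=2N+e$, are the two halves of each $D_j$, together with the \textbf{pole tiles} $(a,\beta_1]$ if $e\geq1$ and $[\beta_2,b)$ if $e=2$.

Let $\Psi:\R\to(a,b)$ be the diffeomorphism with $\Psi'(x)=ce^{-\cosh x}$. Let $\mathcal Q\cong\R^d$ be the space of real polynomials of degree $d$ with leading coefficient $\veps$ if $e\leq1$, or $-\veps$ if $e=2$. The constant $\veps>0$ is fixed in Lemma \ref{lem-start}. For $Q\in\mathcal Q$, define the initial curve
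\[\gamma_{-1}(x):=\sqrt{2n}\,\exp\big(\tfrac12Q(x)+i\Psi(x)\big).\]
We also regard $Q$ as a function of $\phi=\Psi(x)$. Where $Q\to+\infty$, the angle approaches its limit faster than any power of $1/r$, with all derivatives, so the curve has a planar end. Where $Q\to-\infty$, it does so faster than any power of $r$, so the curve has a smooth pole. There are $e$ poles.

We use the standard well-posedness of the flow for complete immersions with bounded geometry. There is a unique solution on a maximal interval $[-1,T(Q))$, it depends continuously on $Q$, and $T$ is lower semicontinuous. By pseudolocality, the planar asymptotics persist uniformly on bounded time intervals. See \cite{CY,INS} for uniqueness and pseudolocality.

By \eqref{eq-heat}, $\phi_s$ satisfies a linear parabolic equation whose zeroth-order coefficient is bounded above on compact time intervals. It vanishes at the poles and at infinity, so the condition $\phi_s>0$ is preserved. Hence $\gamma_t$ is a graph $r(\phi,t)$ over an interval $(a(t),b(t))$. This interval is non-increasing, by the maximum principle for $\phi$. The flow is zero-Maslov, and it is embedded if $e\leq1$ and $b-a<\pi$.

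Initially $\omega$ has at most $d-1$ zeros, counted with multiplicity. So $r$ has at most $d-1$ critical points at all times, and at most $N$ of them are waists.

Put $u:=r^2/2$, extended by zero beyond the poles. By \eqref{eq-polar}, for an interval $J$,
\begin{equation}\label{eq-sector}
-\frac{d}{dt}\int_Ju\,d\phi=n\,|J\cap(a(t),b(t))|+[\psi],
\end{equation}
where $[\psi]$ is the increment of $\psi$ along the part of the curve over $J$. We have $0\leq\psi\leq\pi$, with $\psi=0$ at a left pole and $\psi=\pi$ at a right pole. So $|[\psi]|\leq\pi$, and $[\psi]\geq0$ if that part of the curve contains a pole.

On the relatively open set $\mathcal U:=\{(Q,t):-1\leq t<\min(0,T(Q))\}$, define the continuous map
\[G(Q,t):=\Big(\int_{J_k}(u+nt)\,d\phi\Big)_{k=1}^d\in\R^d.\]

\begin{lemma}\label{lem-start}
For small $\veps$, the map $G(\cdot,-1)$ has exactly one zero, and this zero has local degree $\pm1$.
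\end{lemma}

\begin{proof}
At time $-1$ we have $u=ne^Q$. If $G(Q_1,-1)=G(Q_2,-1)$, then $Q_1-Q_2$ vanishes inside each tile. It has degree less than $d$, so $Q_1=Q_2$. Thus the map is injective, and it suffices to find a zero.

Write $Q=\veps\tilde Q$. As $\veps\to0$, the map $\veps^{-1}G(\veps\tilde Q,-1)$ converges locally uniformly to $(n\int_{J_k}\tilde Q\,d\phi)_k$. This affine map is injective for the same reason, and hence bijective. So a zero exists for small $\veps$.
\end{proof}

\begin{lemma}\label{lem-zeros}
If $G(Q,t)=0$, then the following hold at every time $t'\in[-1,t]$.
\begin{itemize}
\item[(i)] The angle of each pole lies in the closure of its tile. If $t'>-1$, every tip has $r^2\geq2n|t'|$.
\item[(ii)] $\int_{J_k}u\,d\phi\leq C|t'|$ for each tile, where $C=C(n)$.
\item[(iii)] $\int_Ju\,d\phi\geq n\eta|t'|$ whenever $J\subset(a,b)$ is a compact interval of length $\frac\pi n+\eta$, or a pole tile lengthened by $\eta\leq\eta_0$.
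\end{itemize}
\end{lemma}

\begin{proof}
At time $t$, the function $u+nt$ vanishes inside each tile. In particular the poles lie in their tiles, and so they did at earlier times. By \eqref{eq-heat} and Theorem \ref{thm-sturm}, the function has at least $d$ zeros at time $t$ and at every time in $(-1,t)$. As $r$ has at most $d-1$ critical points, Rolle's theorem shows that there are exactly $d$ zeros, that they are simple, and that they alternate with the critical points. So the function is positive at each tip, which proves (i).

The function is positive near a planar end and negative near a pole. Since its sign alternates, we also find that $u\geq n|t|$ outside the tiles at time $t$.

Statement (ii) holds at time $t$, and follows at earlier times from \eqref{eq-sector}.

For (iii), let $J$ have length $\frac\pi n+\eta$. At most two tiles overlap $J$ without being contained in it, and each has length at most $\frac\pi{2n}$. The rest of $J$ has measure at least $\eta$, and consists of whole tiles and points outside the tiles. So (iii) holds at time $t$. For a lengthened pole tile this is immediate. In both cases, \eqref{eq-sector} and (i) show that $\int_Ju$ decreases at rate at least $n\eta$ on $[-1,t]$. This gives (iii) at time $t'$.
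\end{proof}

\begin{lemma}\label{lem-bounded}
The polynomials $Q$ with $G(Q,t)=0$ for some $t$ form a bounded set.
\end{lemma}

\begin{proof}
Otherwise there are such $Q_i$ with $\|Q_i\|\to\infty$ and $Q_i/\|Q_i\|\to q\neq0$, where $\deg q\leq d-1$. We apply Lemma \ref{lem-zeros} at $t'=-1$, and count the zeros of $q$.

By (ii), $q\leq0$ on the tiles. By (iii), $q$ is not negative on any compact interval of $\phi$-length greater than $\pi/n$. Hence $q$ has a zero of even multiplicity inside each $D_j$, or else vanishes at both endpoints of $D_j$.

Let $e'$ be the number of pole tiles on which $q$ has no zero. A zero at a common endpoint of two tiles has even multiplicity, so it may be counted once for each of them. Therefore
\[\deg q\geq2N+e-e'=d-e'.\]

Suppose that $q<0$ on a pole tile. Then $q<0$ on a slightly lengthened tile $J$, so $Q_i\to-\infty$ uniformly on compact subsets of $J$. By (iii), $Q_i>-C$ somewhere in $J$, with $C$ independent of $i$. Also each $Q_i$ tends to $-\infty$ at the pole. Hence $Q_i+C$ has two real roots at this end which tend to infinity in the variable $x$. Exactly $\deg q$ roots of $Q_i+C$ stay bounded, so
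\[\deg q\leq d-\max(1,2e').\]
The two inequalities give $\max(1,2e')\leq e'$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-closed}
Let $(Q_i,t_i)\to(Q,t_*)$, where $G(Q_i,t_i)=0$. Then $T(Q)>t_*$ or $T(Q)\geq0$.
\end{lemma}

\begin{proof}
Suppose that $T:=T(Q)\leq t_*$ and $T<0$. By continuous dependence, the conclusions of Lemma \ref{lem-zeros} hold for the flow of $Q$ at times shortly before $T$. We apply our earlier results with $T$ as the final time. By Proposition \ref{prop-away} the singularity is at the origin, and by (i) no tip collapses. By Theorem \ref{thm-1} there is a neck, with limit angle $\alpha$, and its sheets $\phi^\pm$ extend to a fixed radius.

These sheets are smooth up to time $T$ for small $r>0$. By the strong maximum principle, $\phi^+(\cdot,T)$ is strictly increasing and $\phi^-(\cdot,T)$ is strictly decreasing. Together with \eqref{eq-shape}, this gives
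\[\phi^-(r_0,T)<\alpha-\tfrac\pi{2n},\qquad\phi^+(r_0,T)>\alpha+\tfrac\pi{2n}\]
for all small $r_0$. Fix such an $r_0$ with $r_0^2<n|T|$. Let $J$ be the closed $\frac\eta2$-neighbourhood of $D_\alpha$, with $\eta$ so small that $r\leq r_0$ over $J$ for $t$ near $T$. By \eqref{eq-shape}, $u\to0$ in the interior of $D_\alpha$. Hence
\[\limsup_{t\to T}\int_Ju\,d\phi\leq\tfrac12\eta r_0^2<n\eta|T|,\]
contradicting (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
By Lemmas \ref{lem-bounded} and \ref{lem-closed}, for each $t_1<0$ the zeros of $G$ with $t\leq t_1$ form a compact subset of $\mathcal U$. So the Brouwer degree of $G(\cdot,t)$ at $0$ is independent of $t$, and it is nonzero by Lemma \ref{lem-start}. Thus $G(\cdot,t)$ has a zero for every $t<0$.

Take zeros $(Q_i,t_i)$ with $t_i\to0$ and $Q_i\to Q$. Then $T(Q)\geq0$. For all $t<0$, the flow of $Q$ satisfies Lemma \ref{lem-zeros}(ii), and its poles lie in the closures of their tiles.

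Apply Section \ref{sec-typei} to this flow at time $0$. We are in the conical case, because $\gamma$ is not closed. There are $N'\leq N$ necks, with limit intervals $D'_j\subset\R$ of length $\pi/n$. The poles have limit angles $\beta_1'\leq\beta_1$ and $\beta_2'\geq\beta_2$. By \eqref{eq-shape} and \eqref{eq-shapepole}, $u(\phi,t)/|t|\to\infty$ for every $\phi$ outside
\[K:=(a,\beta_1']\cup D_1'\cup\dots\cup D'_{N'}\cup[\beta_2',b),\]
where the terms for absent poles are omitted. By (ii) and Fatou's lemma, every tile is contained in $K$.

It follows that the $D_j'$ cover $\bigcup D_j$, which has measure $N\pi/n$. Hence $N'=N$, and the two families of intervals coincide. The pole tiles then force $\beta_i'=\beta_i$. Since there is a neck, $(O,0)$ is singular, and its Type I blowup is the prescribed cone.
\end{proof}

\end{document}
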